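# The convergence law for ordered random graphs with edge probabilities decaying with distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the linearly ordered random graph on $\{1,\dots,n\}$ in which vertices at distance $i$ are adjacent with probability $\beta i^{-\alpha}$, for large $i$. We prove that the probability of every first-order sentence converges if and only if $\alpha>2$, or $\alpha=2$ and $\beta\le1$. The range $1<\alpha<2$ answers the problem that Shelah left open in his papers on this model. At $\alpha=2$, non-convergence comes from a cascade of definable critical branching processes.

## 1. Introduction

Given probabilities $p_1,p_2,\dots$, let $M_n=([n],<,\sim)$ be the ordered random graph in which each pair $\{u,v\}$ is an edge with probability $p_{|u-v|}$, independently. The *convergence law* holds if $\mathbb P(M_n\models\psi)$ converges for every first-order sentence $\psi$.

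### Previous results

Łuczak and Shelah [5] proved the convergence law when $\prod_i(1-p_i)^i>0$, which covers $p_i\asymp i^{-\alpha}$ with $\alpha>2$. They obtained counterexamples by inserting long runs of zeros into a sequence. When $\prod_i(1-p_i)>0$, they showed that
$$\limsup_n\mathbb P(M_n\models\psi)-\liminf_n\mathbb P(M_n\models\psi)<1\quad\text{for every }\psi.\tag{1}$$
Shelah [7] proved that $\mathbb P(M_{n+1}\models\psi)-\mathbb P(M_n\models\psi)\to0$ when $\sum p_i<\infty$.

In [8, 9] Shelah turned to $p_i=i^{-\alpha}$ and singled out three cases.

- **(A)** The graph alone, with $\alpha\in(0,1)$ irrational. He proved the zero–one law.
- **(B)** The graph with successor, for the same $\alpha$. He proved the convergence law.
- **(C)** The ordered graph, with $\alpha\in(1,2)$. He left this open.

In case (C) the zero–one law fails trivially, so the issue is convergence. Shelah remarked in the introduction of [8] that the problem appears to be whether some formula holds near the left end of $[n]$ and fails near the right end. To my knowledge, neither (C) nor the case $\alpha=2$ has been settled.

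### New results

Say that $M_n$ *oscillates* if for every $\varepsilon>0$ there is a sentence $\psi$ with
$$\liminf_n\mathbb P(M_n\models\psi)\le\varepsilon,\qquad\limsup_n\mathbb P(M_n\models\psi)\ge1-\varepsilon .$$
When (1) applies, this is the strongest possible failure of convergence.

**Theorem 1.** *Suppose $p_i\asymp i^{-\alpha}$ as $i\to\infty$, where $\alpha>0$.*

*(a) If $\alpha<2$, then $M_n$ oscillates.*

*(b) If $\alpha=2$ and $\liminf i^2p_i>1$, then $M_n$ oscillates.*

*(c) If $\alpha\ge2$ and $\sum_n\exp\big(-\sum_{i\le n}ip_i\big)=\infty$, then the convergence law holds.*

**Corollary 2.** *Let $\alpha,\beta>0$, and let $p_i=\beta i^{-\alpha}$ for all large $i$. The convergence law holds if and only if $\alpha>2$, or $\alpha=2$ and $\beta\le1$.*

Thus convergence fails throughout case (C). Section 3 also gives the formula that Shelah asked about. The critical constant $\beta=1$ is the one familiar from Shepp's covering theorem [12] and from inverse-square percolation [1]. The theorem does not decide borderline sequences for which $i^2p_i\to1$ and the series in (c) converges.

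Part (c) combines renewal theory with the ordered-sum method of [5]. Parts (a) and (b) use a *clock*, which is a definable, slowly varying function of the distance to the nearer end of $[n]$. In (a) the clock uses the classical device of defining $\log^*$ on a small set [3, 4, 11], also used for Mallows permutations in [6]. In (b) there are only boundedly many edges per scale on average, and we build the clock without interpreting arithmetic.

### Conventions

Intervals are intervals of integers. An edge $(u,v)$ with $u<v$ *starts* at $u$, *ends* at $v$, and has *length* $v-u$. We regard $M_n$ as a restriction of the random graph $M_\infty$ on the positive integers. The sets of edges starting at different vertices are independent. Put
$$d(x)=\min(x,n+1-x).$$

The letters $c,C,\gamma$ denote positive constants that may change between occurrences, with $\gamma\le1/2$. We often use the following fact. If independent events have probabilities at most $1/2$ with sum $S$, then the probability that none occurs lies in $[e^{-2S},e^{-S}]$.

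## 2. Proof of Theorem 1(c)

Edges of the finitely many lengths with $p_i=1$ are definable from the order. We may delete them, and so assume that all $p_i<1$.

Call $x$ a *cut* of $M_\infty$ if no edge joins $[1,x]$ to $(x,\infty)$. Since $p_i=O(i^{-2})$, this has probability
$$\prod_i(1-p_i)^{\min(i,x)}\asymp\exp\Big(-\sum_{i\le x}ip_i\Big).$$
The cuts form a renewal process. Their expected number is infinite, so almost surely there are infinitely many. Hence $M_\infty$ is an ordered sum $\oplus$ of i.i.d. finite blocks.

Fix a quantifier rank $q$. Consider the finite ordered graphs that use only lengths $i$ with $p_i>0$. Their rank-$q$ types form a finite semigroup under $\oplus$. The usual Ehrenfeucht game on linear orders shows that it is aperiodic: $s^N=s^{N+1}$ for large $N$.

Let $z$ belong to the minimal ideal. The elements $zsz$, with $s$ in the semigroup or empty, form a group containing $z$ (see [10]). By aperiodicity this group is trivial, so $zsz=z$. Fix a graph $Z$ of type $z$.

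With positive probability $M_\infty$ begins with $Z$ followed by a cut. Hence almost surely there is a first cut at which the initial segment has the form $P=A\oplus Z$. The random graph on the negative integers similarly has a shortest final summand $Q=Z\oplus B$.

Fix possible values $P_0=A_0\oplus Z$ and $Q_0=Z\oplus B_0$. The event that $M_n=P_0\oplus X\oplus Q_0$ for some $X$ prescribes exactly the pairs meeting the first $|P_0|$ or the last $|Q_0|$ vertices. Since $\sum p_i<\infty$, its probability tends to $\mathbb P(P=P_0)\,\mathbb P(Q=Q_0)$. On this event $M_n$ has the type of $A_0\oplus Z\oplus B_0$.

These events are disjoint, and their limiting probabilities sum to $1$. So the rank-$q$ type of $M_n$ converges in distribution. ∎

## 3. Clocks

A **clock** consists of formulas $\mu_j(x)$, $j\in\mathbb Z/3$, and nonempty intervals $[d_k^-,d_k^+]$, called *zones*, defined for all large $k$, with $d_k^+<d_{k+1}^-$. We require the following to hold with probability tending to $1$ as $K\to\infty$, uniformly in $n$.

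- **(C1)** If $d(x)\ge K$ and $\mu_j(x)$ holds, then $d_{k-1}^+<d(x)<d_{k+1}^-$ for some $k\equiv j\pmod 3$.
- **(C2)** If $K\le d_k^-$ and $d_k^+\le n/2$, then each half of $[n]$ contains an $x$ satisfying $\mu_k(x)$ with $d(x)\in[d_k^-,d_k^+]$.

**Lemma 3.** *If there is a clock, then $M_n$ oscillates.*

*Proof.* Choose $K=d_{k_0}^-$ so that (C1) and (C2) hold with probability at least $1-\varepsilon$, and assume that they hold.

A *mark* is a vertex with $d(x)\ge K$ that satisfies some $\mu_j$. Its *colour* is the least such $j\in\{0,1,2\}$. Its *index* is the unique $k$ given by (C1) for that colour. Marks and colours are definable, and all indices are at least $k_0$. A mark of index less than $k$ has $d(x)<d_k^-$, and one of index greater than $k$ has $d(x)>d_k^+$.

Suppose marks $x$ and $y$ have indices less than $k$ and greater than $k$, respectively. The copy of zone $k$ in the half containing $x$ lies between them. By (C2) it contains a mark, whose index must be $k$. Therefore the indices of consecutive marks differ by at most one, and their colours determine the difference.

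An *ascent* is a pair of marks $x<y$ of colours $j-1$ and $j+1$, such that there are marks between them and all of these have colour $j$. The indices then read $k-1,k,\dots,k,k+1$ for some $k$. Since $x<y$ and $d(x)<d(y)$, we have $x=d(x)<d_k^-$. So $y$ is the first mark of index greater than $k$.

Conversely, suppose $m\ge k_0+2$ and $d_m^+\le n/2$. The first mark of index $m$, together with the last preceding mark of index $m-2$, forms an ascent.

When $n=2d_m^+$, no index exceeds $m$, so the last ascent ends at a mark of index $m$. The sentence "the last ascent ends in colour $0$" therefore has probability at least $1-\varepsilon$ if $3\mid m$, and at most $\varepsilon$ otherwise. ∎

On the same event, the formula "some ascent starts to the right of $x$" fails for all $x>n/2$. It holds for all $x<d_{m-2}^-$ whenever $m\ge k_0+2$ and $d_m^+\le n/2$. So it distinguishes the two ends, as Shelah asked.

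## 4. Proof of Theorem 1(a)

Put $T_0=1$, $T_{k+1}=2^{T_k}$ and $\log^*m=\max\{k:T_k\le m\}$.

### 4.1 Coding relations

A set $S=\{y_0<\dots<y_m\}$ with $m\ge2$ has *cells* $C_i=[y_{i-1},y_i)$, $i\in[m]$. Given an interval $I$, list the vertices of $I$ that have a neighbour in $[y_0,y_m)$. The interval *codes* the set of pairs $(i,j)$, $i\ne j$, such that some three consecutive listed vertices have neighbours in $C_i,C_i,C_j$, respectively.

If each listed vertex has exactly one neighbour in $[y_0,y_m)$, then $I$ *spells* a word over $[m]$. Any irreflexive relation is coded by an interval spelling the concatenation of the words $iij$ over its pairs $(i,j)$. This word has length at most $3m^2$. We code subsets of $[m]$ as domains of relations.

Call $S$ *arithmetized* if there are 17 intervals coding the restrictions to $[m]$ of

- the graphs of $i\mapsto2i$ and $i\mapsto2^i$, and
- the 15 sets $\{T_k:k\equiv r\pmod{15}\}$.

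These relations are uniquely characterized by their recursive definitions, which are first-order over the order of the cells. So for a definable set $S$, being arithmetized is first-order. For an arithmetized $S$, so is the value of $\log^*m$ modulo $15$.

Suppose there are $N$ consecutive intervals, called *slots*, that behave independently, and each spells any prescribed one-letter word with probability at least $\kappa$. Splitting them into runs of $3m^2$ slots gives
$$\mathbb P(S\text{ is not arithmetized})\le17\exp\big(-\lfloor N/(3m^2)\rfloor\,\kappa^{3m^2}\big).\tag{2}$$

### 4.2 The case $\alpha\le1$

This case is a direct adaptation of the classical argument. Let $m=\lceil\log_2\log_2\log_2n\rceil$ and $S=[1,m+1]$. The interval $(\sqrt n,n]$ contains at least $c\log n$ consecutive slots, on each of which $\sum_v v^{-\alpha}\in[1/m,2/m]$. We may take $\kappa=c/m$. By (2), $S$ is arithmetized with probability tending to $1$.

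The largest $m'$ for which $[1,m'+1]$ is arithmetized then satisfies $\log^*n-3\le\log^*m'\le\log^*n$. Consider the sentence "$\log^*m'\bmod15\in\{0,\dots,4\}$". Its probability tends to $1$ along $n=T_{15k+4}$ and to $0$ along $n=T_{15k+9}$.

### 4.3 The case $1<\alpha<2$

For $t\le x$ define
$$S(x,t)=\{y>x:\ y\text{ has a neighbour in }[1,t]\}.$$
These sets increase with $t$. Let $m(x)$ be the number of cells of the largest arithmetized one, if there is one. We claim that, with probability tending to $1$ as $K\to\infty$, uniformly in $n$,
$$c(\log d(x))^{1/4}\le m(x)\le d(x)^3\qquad\text{whenever }d(x)\ge K.\tag{3}$$

*Upper bound.* In the right half, $m(x)\le n-x<d(x)$. In the left half, $m(x)$ is at most the number of edges starting in $[1,x]$, which has mean $O(x)$. By Markov's inequality the bound fails at $x$ with probability $O(x^{-2})$, which is summable.

*Lower bound.* Let $D$ be a large power of $2$. Let $X$ be the set of vertices in one given half with $D\le d(x)<2D$. Assume $X\neq\emptyset$, and put $x_0=\min X$ and $\lambda=(\log D)^{1/4}$. We choose a deterministic $t\le x_0-D/2$ as follows.

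- In the left half, $x_0=D$. Take $t=\lfloor\lambda D^{\alpha-1}\rfloor$. Each $y>x_0$ lies in $S(x_0,t)$ with probability $\asymp\lambda D^{\alpha-1}y^{-\alpha}$.
- In the right half, take the least $t$ with $\sum_{u\le t}(n-u)^{-\alpha}\ge\lambda/D$. The terms with $x_0-D<u\le x_0-D/2$ already sum to at least $cD^{1-\alpha}$. So $t\le x_0-D/2$, and the sum is at most $2\lambda/D$. For $u\le t$ and $y>x_0$ we have $y-u\asymp n-u$. So each $y>x_0$ lies in $S(x_0,t)$ with probability $\asymp\lambda/D$.

In both cases the events $y\in S(x_0,t)$ are independent and have probability at most $C\lambda/D$. The expected size of $S(x_0,t)$ is at most $C\lambda$, and the expected number of its points beyond $\max X$ is at least $c\lambda$.

Let $\Lambda=(\log D)^B$ for a large constant $B$. The expected number of points of $S(x_0,t)$ beyond $x_0+\Lambda D$ is $O(\lambda\Lambda^{1-\alpha})$. The expected number of pairs of its points within distance $D/\Lambda$ is $O(\lambda^2/\Lambda)$. By the Chernoff and Markov inequalities, outside probability $O((\log D)^{-2})$ the following holds for every $x\in X$:

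> $S(x,t)$ has between $c\lambda$ and $C\lambda$ cells. Each cell has length at least $D/\Lambda$ and lies in $(x_0,x_0+\Lambda D]$.

Condition on such an outcome. The edges starting in $(x_0-D/2,x_0-D/4]$ are still unexposed. This interval contains $N\ge cD^{2-\alpha}$ consecutive slots of length $\lceil D^{\alpha-1}\rceil$. The expected number of edges from a slot to all the cells is $O(1)$. The expected number to any given cell is at least
$$cD^{\alpha-1}(D/\Lambda)(\Lambda D)^{-\alpha}\ge c\Lambda^{-3}.$$
So (2) applies with $\kappa=c\Lambda^{-3}$. Since $m^2=O(\sqrt{\log D})$, we have $\kappa^{3m^2}=D^{-o(1)}$. Hence all the sets $S(x,t)$, $x\in X$, are arithmetized outside probability $\exp(-D^{2-\alpha-o(1)})$. The error probabilities are summable over powers of $2$, which proves (3).

For large $K$, (3) gives $|\log^*m(x)-\log^*d(x)|\le2$. Let $\mu_j(x)$ say that $\lfloor(\log^*m(x))/5\rfloor\equiv j\pmod3$, and put $d_k^-=d_k^+=T_{5k+2}$. This is a clock, so Lemma 3 completes the proof of (a). ∎

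## 5. A definable random tree

The rest of the paper proves (b). Assume $p_i\asymp i^{-2}$. The hypothesis $\liminf i^2p_i>1$ is used only in Section 7.

In this section we define a tree of intervals with an exact branching property. In Section 6 we run three processes on it, at a node of scale $e^h$.

1. An exactly critical branching process gives an event of probability of order $1/h$.
2. Reading such events along a path gives a three-valued signal. Its bias decays slowly, and its direction rotates as $h$ grows.
3. The bias makes a second branching process alternately supercritical and subcritical.

Section 7 turns this alternation into a clock.

### 5.1 Arcs and nodes

Fix $\ell$ so large that $0<p_i\le1/2$ for $i\ge\ell$, and $p_\ell\sum_{i\ge t}p_i\le1/(16t)$ for all $t\ge1$. A second length $\ell'>\ell+1$ will be fixed at the end of Section 6.2. Until then, **no constant depends on $\ell'$**.

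We work in $M_\infty$. If $v\sim v+\ell$, let $R_v$ be the least $i>\ell+1$ with $i\ne\ell'$ and $v\sim v+i$. If there is no such $i$, or if $v\not\sim v+\ell$, put $R_v=0$. When $R_v>0$, call the edge $(v,v+R_v)$ an *arc*.

Let $\xi_v$ and $\eta_v$ be the indicators of $v\sim v+\ell+1$ and $v\sim v+\ell'$. The triple $(R_v,\xi_v,\eta_v)$ is the *data* of $v$. All these variables are independent, and
$$\mathbb P(R_v\ge t)\le\frac1{16t}\quad(t\ge1),\qquad\mathbb P(R_v=i)\asymp i^{-2}\quad(i>\ell+1,\ i\ne\ell').\tag{4}$$

An interval is *closed* if every arc starting in it ends in it. For an arc $(a,b)$, let $J(a)$ be the largest closed interval $(a,y]$ with $a\le y<b$. If it is nonempty, it is a *node*, with *base* $a$ and *base arc* $(a,b)$.

If $a<a'$ and $J(a)$ meets $J(a')$, then $a'\in J(a)$, and so $J(a')\subsetneq J(a)$. Thus any two nodes are nested or disjoint.

For a finite interval $J$, let $\mathbb P_J$ be the law of the data in $J$ conditioned on $J$ being closed. This is a product measure. It satisfies (4), with the second estimate restricted to $v+i\in J$.

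The *children* of a closed interval $J$ are the maximal nodes with base in $J$. The vertices of $J$ lying in no child form its *skeleton*. The children are exactly the nodes whose bases lie in the skeleton.

**Lemma 4.** *(i) Given the arc $(a,b)$, the node $J(a)=J$ and all edges starting outside $J$, the data in $J$ have law $\mathbb P_J$.*

*(ii) Under $\mathbb P_J$, given the children and the data of the skeleton, the data in the children $K$ are independent with laws $\mathbb P_K$.*

*Proof.* (i) We have $J(a)=(a,y]$ exactly when $(a,y]$ is closed and no $(y,y']$ with $y<y'<b$ is closed.

(ii) It suffices to show that replacing the data in the children by any data that keep them closed does not change $J(a)$ for a skeleton vertex $a$. Write the old $J(a)$ as $(a,y]$. It is still closed. Consider $y'>y$.

If $y'$ lies in an old child, the base arc of that child leaves $(a,y']$, so this interval is not closed. Otherwise $(a,y']$ is a union of skeleton vertices and whole children. Whether it is closed is then unaffected by the replacement. ∎

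For an interval $I$, let $\bar I$ be the shortest closed interval that contains $I$ and has the same left end.

**Lemma 5.** *We have $\mathbb E|\bar I|^{1/2}\le2|I|^{1/2}$, both in $M_\infty$ and under $\mathbb P_J$ for $I\subseteq J$.*

*Proof.* Let $I_0=I$. Let $I_{j+1}$ consist of the vertices beyond $I_0\cup\dots\cup I_j$, up to the farthest end of an arc starting in $I_j$. Then $\bar I=\bigcup_jI_j$. The data in $I_j$ are unexposed when $I_j$ is determined. Given the past, with $|I_j|=r$, estimate (4) yields
$$\mathbb E|I_{j+1}|^{1/2}\le\sum_{t\ge1}t^{-1/2}\sum_{i=0}^{r-1}\frac1{16(t+i)}\le\frac1{16}\sum_{i=0}^{r-1}\frac4{\sqrt{i+1}}\le\frac{\sqrt r}2 .$$
Now use $|\bar I|^{1/2}\le\sum_j|I_j|^{1/2}$. ∎

For $v\in J=(a,y]$, put $d_J(v)=\min(v-a,\,y+1-v)$. Call $v$ *$r$-deep* if it lies in a child $K$ of $J$ with $d_K(v)\ge r$.

**Lemma 6.** *Let $1\le r\le Q\le d_J(v)$. Under $\mathbb P_J$, the vertex $v$ is $r$-deep on an event of probability at least $1-C(r/Q)^\gamma$ that depends only on the data strictly to the right of $v-Q$.*

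*Proof.* We may assume that $Q/r$ is large. Put $I=[v-r,v+r]$ and $T=\sqrt{rQ}$. By Lemma 5, outside probability $C(r/Q)^{1/4}$, the interval $\bar I$ ends at some $y'\le v+T$.

For $T\le j\le Q/4$, the vertex $v-j$ starts an arc of length in $(2j,4j]$ with probability at least $c/j$. Such an arc ends beyond $v+T$. At least one exists outside probability $C(T/Q)^c$.

Suppose both events occur. Let $a'$ be the last vertex to the left of $I$ whose arc ends beyond $y'$. Then $a'\in J$ and $(a',y']$ is closed. Hence $J(a')\supseteq I$, and $v$ is $r$-deep. ∎

### 5.2 Successors

A *pointed interval* is a pair $(J,x)$ with $J$ closed and $x\in J$. Its *state* $\sigma$ is this pair up to translation, without the data. Its *scale* is $s(\sigma)=d_J(x)$, and its *height* is $h(\sigma)=\log s(\sigma)$. Probabilities attached to $\sigma$ refer to $\mathbb P_J$.

Put $v_0=x$. For $j=0,1,2,3$, let $K_j$ be the child containing $v_j$, and let $v_{j+1}$ be the end of its base arc. If one of these four children does not exist, call $(J,x)$ a *leaf*.

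Otherwise the four children are distinct and run from left to right. For $i=1,2,3$, let $x_i$ be the rightmost vertex of $K_i$ that ends an arc starting in $J\setminus K_i$. It exists, and $x_i\ge v_i$. The three pairs $(K_i,x_i)$ are the *successors* of $(J,x)$.

The successors are determined by the children and the skeleton data. By Lemma 4, they evolve independently given their states.

**Lemma 7.** *For a state of scale $s$ and for $\lambda\ge1$:*

- **(U)** *With probability at least $1-C\lambda^{-\gamma}$, no successor has length greater than $\lambda s$.*
- **(L)** *If $\lambda\le s$, then with probability at least $1-C\lambda^{-\gamma}$ the pointed interval is not a leaf and all successors have scale at least $s/\lambda$.*

*Proof.* It suffices to prove both statements with $\lambda$ replaced by a fixed power of $\lambda$ in the events, since we may then decrease $\gamma$.

Say that an arc $(u,v)$ *covers* the vertices of $[u,v]$. An arc in $J$ that covers a vertex with $d_J\le q$ starts among the first $q$ vertices of $J$ or ends among the last $q$. So the expected number of such arcs of length at least $t$ is at most $Cq/t$.

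Put $q_j=(2\lambda)^js$. With probability at least $1-C/\lambda$,
$$\text{for }0\le j\le3,\text{ every arc covering a vertex with }d_J\le q_j\text{ has length at most }\lambda q_j.\tag{5}$$
Assume (5). By induction, as long as these objects exist, $d_J(v_j)\le q_j$ and the base arc of $K_j$ has length at most $\lambda q_j$. This proves (U). It also shows that all the $K_j$ and $v_j$ lie in the set $Z=\{v:d_J(v)\le q_4\}$, which has at most $32\lambda^4s$ elements.

For (L), put $r_j=s\lambda^{-A_j}$, where $1=A_0<A_1<\dots<A_4$ are constants, and assume $r_4\ge1$. By Lemma 6, $x$ is $r_0$-deep outside probability $C\lambda^{-\gamma}$.

Next, count the arcs of length at least $r_j$ that end at a vertex $v\in Z$ which is not $r_{j+1}$-deep. Apply Lemma 6 with $Q=\min(d_J(v),r_j)$; its bound is trivial if $Q<r_{j+1}$. Its event is independent of the data at the start of the arc. So the expected count is at most
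$$\sum_{v\in Z}\frac C{r_j}\Big(\frac{r_{j+1}}{\min(d_J(v),r_j)}\Big)^{\gamma}\le C\lambda^{4+A_j-\gamma(A_{j+1}-A_j)}.$$
Choose the $A_j$ so that this is at most $C/\lambda$ for $0\le j\le3$.

Suppose that (5) holds, that $x$ is $r_0$-deep, and that there are no such arcs. If $v_j$ is $r_j$-deep, the base arc of $K_j$ has length at least $r_j$, so $v_{j+1}$ is $r_{j+1}$-deep. Thus all four children exist. The arc that defines $x_i$ starts to the left of $K_i$, and $x_i\ge v_i$, so its length is at least $r_i$. Hence $x_i$ is $r_{i+1}$-deep, and every successor has scale at least $r_4$. ∎

### 5.3 The walk

Each non-leaf carries two *dice*. The first shows $i\in\{1,2,3\}$ if, among the bases of $K_1,K_2,K_3$, exactly the $i$-th has $\xi=1$. Otherwise it is blank. The second die is defined in the same way from $\eta$. The probability of each non-blank value is, for the first and second die respectively,
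$$\rho=p_{\ell+1}(1-p_{\ell+1})^2,\qquad\theta=p_{\ell'}(1-p_{\ell'})^2 .$$
Given all arcs, the dice in the tree of successors are independent, because they use distinct bits.

The *walk* moves to $K_1$ if the first die shows $1$, to $K_2$ if it shows $2$, and to $K_3$ otherwise. From a leaf it moves to an absorbing state $\dagger$ of height $0$. Its states $X_t$ form a Markov chain. If it starts at height $h$, then for $0\le w\le h$,
$$\mathbb P\big(X_t\ne\dagger,\ h(X_t)\ge w\big)\le Ce^{h-w-ct},\tag{6}$$
$$\mathbb P\big(\min_{i\le t}h(X_i)\le h-w\big)\le C^te^{-\gamma w/2}.\tag{7}$$

To prove (6), note that the successors are disjoint and each is chosen with probability at most $1-\rho$. So the expected length of the interval shrinks by a factor $1-\rho$ at each step. Using (U) for the first step, the probability in (6) is at most $C\lambda^{-\gamma}+\lambda(1-\rho)^{t-1}e^{h-w}$. Take $\lambda=(1-\rho)^{-t/2}$.

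To prove (7), note that (L) makes $C^{-t}e^{-\gamma h(X_t)/2}$ a supermartingale.

Call a quantity *negligible* if it is $O(H^{-A})$ for every $A$ as $H\to\infty$.

**Lemma 8.** *Two walks starting at heights within $\sqrt H$ of $H$ can be coupled so that, outside negligible probability, they reach a common state before either falls below height $H-2\sqrt H$. They may reach it after different numbers of steps.*

*Proof.* *Step 1: a common component.* We find a constant $\Lambda$ and probability measures $\nu_t$, for large integers $t$, with the following property. For each fixed $B$, the law of one step from any state with $\Lambda t\le s\le e^{B+1}\Lambda t$ is at least $c_B\nu_t$, where $c_B>0$.

Fix an integer $\lambda$ such that, at all large scales, with probability at least $1/2$ statement (5) holds and the pointed interval is not a leaf. Put $\Lambda=4(2\lambda)^4$. Consider $J^\circ=(0,\Lambda t]$ with point $t$, and let $W=(0,\Lambda t/2]$.

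Let $G$ be the event that $(J^\circ,t)$ is not a leaf and every arc starting in $(0,v_3]$ ends in $W$. Under (5) we have $v_3\le q_3$, and these arcs end by $q_4$. So $\mathbb P_{J^\circ}(G)\ge1/2$. The data in $W$ determine whether $G$ holds. On $G$ they also determine the successors and the dice. Let $\nu_t$ be the law of the next state given $G$.

Now take a pointed interval $(J,t)$ with $\Lambda t\le s\le e^{B+1}\Lambda t$, so that $J\supseteq J^\circ$. By (4), each configuration on $W$ has $\mathbb P_J$-probability at least $c$ times its $\mathbb P_{J^\circ}$-probability.

The expected number of arcs starting in $J$ to the left of $W$ and ending at or beyond $t$ is at most $Cs/t$. So with probability bounded below in terms of $B$ there are none, independently of the data in $W$. If there are none and the data in $W$ lie in $G$, the next state is the same as for $J^\circ$. This proves the property.

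*Step 2: repeated attempts.* Apply (6) at the time of the first visit to a given unit interval of heights. It shows that the expected number of visits to that interval before absorption is at most $C$.

Suppose a walk starts above height $y+B$, and stop it when its height is first at most $y+B$. Summing (L) over unit intervals shows, for $0\le w\le y$, that it stops below $y-w$ with probability at most $Ce^{-\gamma(B+w)}$. Fix $B$ so that this is at most $1/2$ for $w=0$.

Put $L=\lceil\log H\rceil^2$ and $y_j=H-\sqrt H-jL$ for $1\le j\le L$. At attempt $j$, run the two walks independently until each has height at most $y_j+B$. With probability at least $1/4$, both heights lie in $[y_j,y_j+B]$. In that case Step 1, with $t=\lfloor e^{y_j}/\Lambda\rfloor$, couples their next steps so that they agree with probability at least $c$.

Outside negligible probability, both walks finish the attempt above $y_j-L/2$, so the next attempt is possible. The probability that all $L$ attempts fail is negligible, and $L^2=o(\sqrt H)$. ∎

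### 5.4 Definability

Nodes are represented by their bases. Closed intervals, children, successors and dice are all first-order definable. The point of a successor depends only on that node and its parent, and not on the parent's point.

Suppose a first-order rule selects some of the successors of each pointed node. Then *the set of nodes reached from $(J,x)$ by iterating the rule is first-order definable*. Indeed, a node $J'\subsetneq J$ is reached exactly when every node $K$ with $J'\subseteq K\subsetneq J$ is selected by its parent. Here $J$ carries the point $x$, and every other node carries the point determined by its own parent.

Consequently, all the properties of pointed nodes defined in the next section are first-order.

## 6. Oscillation on the tree

### 6.1 An event of probability of order $1/h$

Starting from a pointed interval, iterate the following rule. Keep $K_1$ and $K_2$ if the first die shows $1$. Keep nothing if it shows $2$. Keep $K_3$ otherwise.

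Call the starting interval *lucky* if the resulting family contains a leaf. Let $u(\sigma)$ be the probability of this.

**Lemma 9.** *For large $h=h(\sigma)$, we have $u(\sigma)\asymp1/h$.*

*Proof.* Given the arcs, the family is a Galton–Watson tree stopped at the leaves. It has $0$, $1$ or $2$ offspring with probabilities $\rho$, $1-2\rho$ and $\rho$, so it is critical. Complete it by attaching independent Galton–Watson trees at the leaves. By Kolmogorov's estimate [2], the completed tree reaches generation $t$ with probability $\asymp1/t$.

The three successors are kept with probabilities $\rho,\rho,1-2\rho$. So, given the arcs, each descendant belongs to the family with the same probability as the walk visits it. It follows that
$$\frac ct-\mathbb P(X_t\ne\dagger)\le u(\sigma)\le\frac Ct+\mathbb P(X_t=\dagger).$$
For the lower bound, take $t$ to be a large multiple of $h$ and use (6). For the upper bound, take a small multiple and use (7). ∎

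### 6.2 A rotating signal

Follow the walk until it reaches a leaf. At each step, the *side successor* is $K_2$ if the walk moves to $K_1$, and is $K_1$ otherwise. Let $Y_t$ be its state. If the side successor is lucky and the second die of the current node is not blank, write down the value of that die modulo $3$.

If the resulting word is an initial segment of $1,2,0,1,2,0,\dots$, the *signal* of the starting interval is its last letter, or $0$ for the empty word. Otherwise the signal is undefined. This is first-order, since it only involves the first letter, the last letter and pairs of consecutive letters.

Let $\pi_j(\sigma)$ be the probability of signal $j$. Put $\omega=e^{2\pi i/3}$ and $z(\sigma)=\sum_j\pi_j(\sigma)\omega^j$. Fourier inversion gives
$$\pi_j(\sigma)-\pi_{j+1}(\sigma)=\frac2{\sqrt3}\operatorname{Re}\big(z(\sigma)\,e^{i\pi/6}\omega^{-j}\big).\tag{8}$$

Given the states along the walk and the side states, the steps write their letters independently, by Lemma 4. Step $t$ writes any prescribed letter with probability $\theta u(Y_t)$, and writes nothing with probability $1-3\theta u(Y_t)$. A defined signal equals the number of letters modulo $3$. Summing over the set of steps that write a letter, we obtain
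$$z(\sigma)=\mathbb E\prod_t\big(1-\theta(3-\omega)u(Y_t)\big).\tag{9}$$
Each factor has modulus at most $1$. From a leaf onwards the factors are taken to be $1$, and we set $z(\dagger)=1$.

Put $H_m=2^m\theta^{-1/2}$ for $m\ge0$. Let $z_m$ be the value of $z$ at some state whose height is within $1$ of $H_m$.

**Lemma 10.** *If $\theta$ is small enough, then for all $m\ge0$,*
$$|z_m|\ge H_m^{-1/10},\qquad c\theta\le\arg(z_{m+1}/z_m)\le C\theta,$$
*and $z(\sigma)=z_m(1+O(\theta))$ whenever $\frac32H_m\le h(\sigma)\le64H_m$.*

*Proof.* Write $H=H_m$. Since $H\ge\theta^{-1/2}$, negligible quantities are $O(\theta/H)$.

By (9), (L) and Lemma 9, we have $|z(\sigma)-\mathbb Ez(X_1)|\le C\theta/H$ whenever $h(\sigma)\ge H/2$. By (6), a walk starting within $\sqrt H$ of $H$ spends an expected $O(\sqrt H)$ steps at heights at least $H-2\sqrt H$.

Apply optional stopping to the two walks of Lemma 8, stopping when they meet or when the coupling fails. This gives
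$$|z(\sigma)-z_m|\le C\theta H^{-1/2}\qquad\text{if }|h(\sigma)-H|\le\sqrt H.\tag{10}$$

Now let $\frac32H\le h(\sigma)\le64H$, and let $\tau$ be the first time the height is at most $H$. By (6), (7) and Lemma 7, the following hold outside negligible probability:

- $cH\le\tau\le CH$;
- $h(X_\tau)\ge H-\sqrt H$;
- $H/2\le h(Y_t)\le65H$ for all $t<\tau$.

On this event, Lemma 9 shows that $U=\sum_{t<\tau}u(Y_t)$ lies in $[c,C]$. The product of the first $\tau$ factors in (9) is then $1-\theta(3-\omega)U+O(\theta^2)$. The Markov property and (10) give
$$z(\sigma)=z_m\big(1-\theta(3-\omega)\kappa+O(\theta^2)\big)+O(\theta H^{-1/2})$$
for some real $\kappa=\kappa(\sigma)\in[c,C]$. If $|z_m|\ge H^{-1/10}$, it follows that
$$z(\sigma)/z_m=1-\theta(3-\omega)\kappa+O(\theta^{6/5}).$$
For small $\theta$ this has modulus at least $2^{-1/10}$. Its argument lies in $[c\theta,C\theta]$, because $\operatorname{Im}\omega>0$. This applies in particular to the state defining $z_{m+1}$.

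All the assertions now follow by induction on $m$. For the base case, (6) bounds the expected lifetime of the walk by $CH_0$. So $|z_0-1|\le C\theta H_0=C\sqrt\theta$. ∎

We now fix $\ell'$ so large that $\theta$ is small enough for Lemma 10 and for the $O(\theta)$ terms in (11) and Section 7. Choose arguments $\Phi_m$ of $z_me^{i\pi/6}$ with $c\theta\le\Phi_{m+1}-\Phi_m\le C\theta$.

Call $m$ *$j$-positive* if $\cos(\Phi_m-2\pi j/3)\ge1/4$, and *$j$-negative* if this cosine is at most $-1/4$. Put $\Delta_m=H_m^{-1/10}/5$. By (8) and Lemma 10, at all states with height in $[\frac32H_m,64H_m]$,
$$\pi_j-\pi_{j+1}\ge\Delta_m\ \text{ if $m$ is $j$-positive},\qquad\pi_j-\pi_{j+1}\le-\Delta_m\ \text{ if $m$ is $j$-negative}.\tag{11}$$

### 6.3 Amplification

Fix an integer $g$, to be chosen in Section 7, and put $A=3^g$. Call a pointed interval *rare* if all $A$ descendants in generation $g$ of its successor tree exist and are lucky. By Lemmas 4, 7 and 9, this has probability $\asymp h^{-A}$ at large heights $h$. Constants may now depend on $g$.

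For $j\in\mathbb Z/3$, iterate the following rule. Keep $K_1$ and $K_2$ if $K_3$ has signal $j$. Keep nothing if $K_3$ has signal $j+1$. Keep $K_1$ otherwise.

Call the starting interval *$j$-active* if the resulting family, including the starting interval, has a rare member. Let $f_j(\sigma)$ be the probability of this.

**Lemma 11.** *Let $m$ be large and $2H_m\le h(\sigma)\le16H_m$. If $m$ is $j$-negative, then $f_j(\sigma)\le CH_m^{1-A}$. If $m$ is $j$-positive, then $f_j(\sigma)\ge\Delta_m/2$.*

*Proof.* Write $H=H_m$, $\Delta=\Delta_m$, $L=(\log H)^2$ and $N=\lfloor\sqrt H\rfloor$. For $0\le i\le N$, let $F_i^+$ and $F_i^-$ be the supremum and infimum of $f_j$ over states with height within $iL$ of $h(\sigma)$.

Estimate (11) applies to all these states. Outside negligible probability, such a state is not a leaf and its successors have heights within $L$ of its own. Given the successor states, the signal of $K_3$, the activity of $K_1$ and the activity of $K_2$ are independent.

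In the negative case the expected number of successors kept is at most $1-\Delta$. Hence
$$F_i^+\le CH^{-A}+(1-\Delta)F_{i+1}^+ .$$
Iterating gives $F_0^+\le CH^{-A}/\Delta+(1-\Delta)^N\le CH^{1-A}$.

In the positive case put $y=\min(F_{i+1}^-,\Delta/2)$. Given successor states in the stated range, some kept successor is active with probability at least
$$\pi_j(2y-y^2)+(1-\pi_j-\pi_{j+1})y\ge(1+\Delta/2)y.$$
Allowing for the negligible exceptional event, we get $F_i^-\ge(1+\Delta/4)\min(F_{i+1}^-,\Delta/2)$. Rare intervals are active, so $F_N^-\ge cH^{-A}$. Since $(1+\Delta/4)^N$ exceeds every power of $H$, we conclude that $F_0^-\ge\Delta/2$. ∎

## 7. Proof of Theorem 1(b)

Fix $\beta>1$ such that $p_i\ge\beta/i^2$ for all large $i$. An edge $(a,b)$ of $M_n$ is *maximal* if no other edge $(a',b')$ has $a'\le a$ and $b'\ge b$. For a node $J(a)$, let $x(a)$ be its rightmost vertex that ends an arc starting to the left of $a$.

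Let $\mu_j(a)$ be the following formula, with all notions evaluated in $M_n$:

> $a$ starts an arc that is a maximal edge, the node $J(a)$ and the point $x(a)$ exist, and $(J(a),x(a))$ is $j$-active.

For large $d$, define $m(d)$ by $4H_{m(d)}\le\log d<8H_{m(d)}$. For large $k$, let $m_k$ be the least $m$ with $\Phi_m\ge2\pi k/3$. Let zone $k$ be $\{d:m(d)=m_k\}$.

Since $\Phi_{m_k}=2\pi k/3+O(\theta)$, the index $m_k$ is $k$-positive. If a large $m$ is not $j$-negative, then for some $k\equiv j\pmod3$,
$$|\Phi_m-2\pi k/3|<\arccos(-1/4)<2\pi/3-1/4,$$
and hence $m_{k-1}<m<m_{k+1}$. So for (C1) it suffices to exclude vertices $a$ that satisfy $\mu_j(a)$ while $m(d(a))$ is $j$-negative.

### Step 1. Maximal edges are long

This is the only step that uses $\beta>1$. Write $d=d(a)$ and $L=(\log d)^B$, where $B\ge2$ and $B(\beta-1)\ge2$. Call an edge $(a,b)$ *typical* if
$$d/L\le b-a\le dL\qquad\text{and}\qquad n-b\ge d/L .$$
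The probability that $a$ starts an edge with $b-a>dL$ or $n-b<d/L$ is $O(1/(dL))$.

Now let $i<d/L$. For each $r$ with $i+2\le r\le d/2$, there are $r-i-1$ pairs $(u,v)$ in $[n]$ of length $r$ with $u<a$ and $v>a+i$. Their edge probabilities sum to at least $\beta\log(d/i)-C$. So the probability that $a$ starts a maximal edge of length less than $d/L$ is at most
$$C\sum_{i<d/L}i^{-2}(i/d)^\beta\le Cd^{-1}L^{1-\beta}.$$

Both bounds are $O(1/(d\log^2d))$, which is summable over $a$. Thus, with probability tending to $1$ as $K\to\infty$, every maximal edge $(a,b)$ with $d(a)\ge K$ is typical.

### Step 2. Typical arcs give the right height

In $M_\infty$, condition on a typical arc $(a,b)$. Call it *good* if $J(a)$ and $x(a)$ exist and the scale of $(J(a),x(a))$ lies in $[d^{1/2},d^2]$. Its height then lies in $[2H_m,16H_m]$ for $m=m(d)$. We show that the arc is good outside probability $Cd^{-\gamma}$.

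The scale is at most $dL\le d^2$. Lemma 5, applied to $(a,a+d^{3/4}]$, shows that $J(a)$ contains this interval outside probability $Cd^{-\gamma}$.

The arcs starting to the left of $a$ are independent of $J(a)$. The expected number that end among the last $d^{1/2}$ vertices of $J(a)$ is $O(d^{-1/4})$.

Finally, outside probability $Cd^{-\gamma}$, some vertex $a-i$ with $d^{1/2}\le i\le d^{3/4}/4$ starts an arc of length in $(2i,4i]$. This arc ends in $(a+d^{1/2},a+d^{3/4}]$. So $x(a)$ exists and $d_{J(a)}(x(a))\ge d^{1/2}$, as required.

### Step 3. Proof of (C1)

In $M_n$, an arc ending beyond $n$ is invisible, and its start appears to have $R_v=0$. For a typical arc $(a,b)$ with $d$ large, this is the only difference between the visible and the true data of vertices up to $b$. Invisible arcs starting to the left of $a$ do not affect $J(a)$, $x(a)$ or activity.

By (4), for $a<v<b$ the law of the visible data of $v$ is at most $1+1/(n-v)$ times the true law. The product of these factors is at most
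$$\frac{n-a}{n-b}\le1+L^2 .$$

Suppose $m(d)$ is $j$-negative. The vertex $a$ starts a typical arc with probability at most $CL/d$. By Step 2 and Lemmas 4 and 11, the probability that $a$ starts a typical arc and satisfies $\mu_j$ is at most
$$\frac{CL}d\,(1+L^2)\big(d^{-\gamma}+(\log d)^{1-A}\big).$$
Choose $g$ so that $A=3^g\ge3B+3$. The bound is then $O(1/(d\log^2d))$, which is summable over $a$. Together with Step 1, this proves (C1).

### Step 4. Proof of (C2)

Let $k$ be large with $d_k^+\le n/2$. Put $H=H_{m_k}$ and $\Delta=\Delta_{m_k}$. Take an integer $D$ with $5H\le\log D\le7H$. Put $w=D$ for the left half and $w=n-5D$ for the right half, and let $W=(w,w+4D]$.

Let $E_D$ be the event that some $a\in(w+D,w+2D]$ satisfies $\mu_k$ and its arc ends in $W$. Every such $a$ has $d(a)$ in zone $k$. We first show that $\mathbb P(E_D)\ge c\Delta$.

For $a\in(w+D,w+2D]$, let $G_a$ be the event that:

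- no vertex to the left of $a$ has a neighbour in $(w+3D,n]$;
- $a$ has exactly one neighbour $b$ in $(w+3D,n]$, this neighbour lies in $W$, and $(a,b)$ is an arc;
- no arc of $M_\infty$ starting strictly between $a$ and $b$ ends beyond $n$.

The first condition has probability at least $c$, since the expected number of offending edges is $O(1)$. The second independently has probability at least $c/D$. Given these, the third has probability at least $3/4$ by (4). The events $G_a$ are disjoint, so their total probability is at least $c$.

On $G_a$ the arc $(a,b)$ is maximal and typical, and activity is the same in $M_n$ as in $M_\infty$. By Step 2, requiring the arc to be good removes total probability $O(D^{-\gamma})$. Given $J(a)$, all these conditions depend only on edges starting outside $J(a)$. So Lemmas 4 and 11 give $\mathbb P(E_D)\ge c\Delta$.

It remains to use many values of $D$. Put $V_D=[D/H^4,5D]$ for the left half, and $V_D=[n-DH^4,n-D]$ for the right half. Outside probability $O(H^{-4})$, no vertex to the left of $V_D$ has a neighbour in $(w,n]$. In that case, deleting all edges that start outside $V_D$ does not affect $E_D$. So $E_D$ agrees, outside probability $O(H^{-4})$, with an event determined by the edges starting in $V_D$.

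Choose $\asymp H/\log H$ values of $D$ in the allowed range, with successive ratios at least $H^5$. The sets $V_D$ are disjoint, so the approximating events are independent. The probability that no $E_D$ occurs is therefore at most
$$\exp(-c\Delta H/\log H)+CH^{-3}.$$
Since $\Delta=H^{-1/10}/5$ and $H_{m_k}$ grows at least geometrically in $k$, these bounds are summable. This proves (C2).

Thus the formulas $\mu_j$ form a clock, and Lemma 3 proves Theorem 1(b). ∎

Corollary 2 follows from Theorem 1. For $\alpha>2$ the terms of the series in (c) are bounded below, and for $p_i=\beta/i^2$ they are $\asymp n^{-\beta}$.
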